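# A short proof of the ergodicity of boundary crossings and of the Hill relation for Langevin dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lelièvre, Ramil and Reygner proved that the successive entrances of an ergodic Langevin process into a smooth domain, and its successive exits, form positive Harris recurrent chains with invariant density proportional to $|p\cdot\mathsf n|\rho$. Their proof uses a hypoelliptic Dirichlet problem and a kinetic Harnack inequality. We give a short, self-contained proof that counts crossings instead. It needs fewer assumptions, and it yields their Hill relation without their hypothesis that mean return times are finite.

## 1. Introduction

### Setting

Let $X_t=(q_t,p_t)\in\mathbb R^{2d}$ solve the Langevin equation
$$
dq_t=p_t\,dt,\qquad dp_t=b(X_t)\,dt+a\,dW_t,
$$
where $b(q,p)=F(q)-\gamma p$, $a=\sqrt{2\gamma/\beta}$ and $\gamma,\beta>0$. We assume the following throughout.

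* **(H1)** $F$ is locally Lipschitz, and the solution does not explode from any starting point.
* **(H2)** $X$ has a stationary law $\mu$ with a positive $C^2$ density $\rho$. For every bounded Borel $G$ and every $x$, we have $\frac1T\int_0^TG(X_t)\,dt\to\mu(G)$, $\mathbb P_x$-a.s.
* **(H3)** $O$ is a nonempty, proper, open subset of $\mathbb R^d$ with $C^1$ boundary $\Sigma$. That is, near each point of $\Sigma$ we have $O=\{\psi<0\}$ for a $C^1$ function $\psi$ with $\nabla\psi\neq0$.

Neither $O$ nor $\Sigma$ need be bounded. Let $\mathsf n$ be the outward unit normal and $\sigma$ the surface measure on $\Sigma$. Split $\Sigma\times\mathbb R^d$ into $\Gamma^+$, $\Gamma^-$ and $\Gamma^0$, according as $p\cdot\mathsf n(q)$ is positive, negative or zero. Put $\Gamma=\Gamma^+\cup\Gamma^-$ and $\mathcal X=\mathbb R^{2d}\setminus\Gamma^0$. The *flux measure* on $\Gamma$ is
$$
\nu(dq\,dp)=|p\cdot\mathsf n(q)|\,\rho(q,p)\,\sigma(dq)\,dp .
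$$
Its restrictions $\nu^\pm$ to $\Gamma^\pm$ are nonzero, and are finite on bounded sets.

Start the process in $\mathcal X$. Lemma 3 below shows that the times $t\ge0$ with $q_t\in\Sigma$ form a sequence $\tau_0<\tau_1<\cdots$ tending to infinity, and that the points $Y_m=X_{\tau_m}$ alternate between $\Gamma^+$ and $\Gamma^-$. By the strong Markov property, $Y$ is a Markov chain on $\Gamma$. Call its kernel $P$.

The *exit chain* $(Y_n^+)_{n\ge0}$ and the *entrance chain* $(Y_n^-)_{n\ge0}$ are the subsequences of $Y$ lying in $\Gamma^+$ and $\Gamma^-$. Both have kernel $P^2$. Write $\tau_n^\pm$ for the corresponding times.

A chain is *Harris recurrent* if, for some nonzero $\sigma$-finite measure, every set of positive measure is a.s. visited infinitely often from every starting point. It is *positive Harris recurrent* if it also has an invariant probability measure.

### Previously known results

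The main theorem of Lelièvre, Ramil and Reygner [1, Theorem 2.5] says that, if $\nu$ is finite, then $Y^\pm$ are positive Harris recurrent with unique invariant laws $\nu^\pm/\nu^\pm(\Gamma^\pm)$. Their hypotheses include (H1)–(H3). They also require $F$ and $\rho$ to be smooth, $\Sigma$ to be $C^2$, and
$$
\int\big\{(|F|+|p|)\rho+|\nabla_p\rho|\big\}\,dq\,dp<\infty. \tag{A3}
$$

Theirs is the only proof I know of. It has three parts.

1. Non-attainability of $\Gamma^0$ is imported from the companion paper [2].
2. Invariance comes from the Dirichlet problem for the generator. This is solved by elliptic regularisation and hypoellipticity. The solution may have singular derivatives at $\Sigma$, so the integration by parts needs cut-offs both at $\Sigma$ and at infinity [1, §4.1 and Appendix B].
3. Recurrence comes from a regeneration set. Its construction uses a Harnack inequality based on the kinetic De Giorgi theory of [3], together with two short-time estimates [1, §4.2].

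Their second main result is the Hill relation [1, Theorem 2.12 and Corollary 2.13], which extends work of Baudel, Guyader and Lelièvre [4] on compact state spaces. For its continuous-time form, [1] makes the further Assumption (D) that the mean times between crossings are finite. Appendix C of [1] verifies (D) for a class of gradient forces.

### Results

**Theorem 1.** *Assume* (H1)–(H3).

(a) *We have $\nu^+P=\nu^-$ and $\nu^-P=\nu^+$. In particular $\nu^+$ and $\nu^-$ have the same total mass $Z\in(0,\infty]$.*

(b) *If $C\subset\Gamma$ is Borel and $\nu(C)>0$, then $Y$ visits $C$ infinitely often, $\mathbb P_x$-a.s., for every $x\in\mathcal X$.*

(c) *If $Z<\infty$, then $Y^+$, $Y^-$ and $Y$ are positive Harris recurrent. Their unique invariant laws are $\pi^+=\nu^+/Z$, $\pi^-=\nu^-/Z$ and $\frac12(\pi^++\pi^-)$.*

This contains Theorems 2.5 and 2.8 of [1].

For the Hill relation, let $O=A\cup B$, where $A$ and $B$ are nonempty open sets with disjoint closures. Let $\mathcal A$ and $\mathcal B$ be the parts of $\Gamma^-$ lying over $\partial A$ and $\partial B$. Both have positive $\nu$-measure. By Theorem 1(b), the indices
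$$
\alpha_0=\min\{n\ge0:Y_n^-\in\mathcal A\},\qquad
\eta_k=\min\{n>\alpha_k:Y_n^-\in\mathcal B\},\qquad
\alpha_{k+1}=\min\{n>\eta_k:Y_n^-\in\mathcal A\}
$$
are a.s. finite. When $Z<\infty$, write $\pi_{\mathcal A}=\pi^-(\,\cdot\mid\mathcal A)$.

**Theorem 2.** *Assume* (H1)–(H3) *and $Z<\infty$. In* (b) *and* (c)*, let $O=A\cup B$ as above.*

(a) *The mean times between crossings are*
$$
\mathbb E_{\pi^-}[\tau_1]=\frac{\mu(O\times\mathbb R^d)}Z,\qquad
\mathbb E_{\pi^+}[\tau_1]=\frac{1-\mu(O\times\mathbb R^d)}Z,\qquad
\mathbb E_{\pi^-}[\tau_1^-]=\frac1Z .
$$

(b) *The chain $(Y^-_{\alpha_k})_{k\ge0}$ is positive Harris recurrent, with a unique invariant law $\lambda$. For every Borel $g$ on $\mathcal A$ that is nonnegative or $\pi_{\mathcal A}$-integrable,*
$$
\mathbb E_\lambda\sum_{n<\eta_0}g(Y_n^-)=\frac{\pi_{\mathcal A}(g)}{\mathbb P_{\pi_{\mathcal A}}(Y_1^-\in\mathcal B)} .
$$

(c) *Let $G$ be bounded and Borel, and put $I_k=\int_{\tau^-_{\alpha_k}}^{\tau^-_{\eta_k}}G(X_t)\,dt$. For every $x\in\mathcal X$, $\mathbb P_x$-a.s.,*
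$$
\lim_{\ell\to\infty}\frac1\ell\sum_{k<\ell}I_k
=\mathbb E_\lambda[I_0]
=\frac{\mathbb E_{\pi_{\mathcal A}}\int_0^{\tau_1^-}G(X_t)\,dt}{\mathbb P_{\pi_{\mathcal A}}(Y_1^-\in\mathcal B)},
$$
*and both expectations converge absolutely.*

Parts (b) and (c) contain Proposition 2.11, Theorem 2.12 and Corollary 2.13 of [1].

### What is new

The main contribution is the proof of Theorem 1, given in full in Sections 2 and 3. It uses the strong Markov property, Itô's formula, Girsanov's theorem for a bounded drift, and the divergence theorem. It needs no boundary value problem, hypoellipticity, Harnack inequality or minorisation condition, and it uses no result of [1] or [2].

The statements are also stronger. Condition (A3) is dropped, a $C^1$ boundary suffices, and Theorem 2(a) shows that Assumption (D) always holds.

The ingredients have classical sources.

* Lemma 3 adapts Bulinskaya's lemma on the absence of tangencies (see [5]). Bossy and Jabir [6] exclude tangencies for compact $C^3$ boundaries, using a change of measure and a theorem of McKean.
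* Lemma 4 is a Rice formula (see [5]). Borovkov and Last [7] prove its analogue for piecewise deterministic processes by a different method. Itô's and Green's formulas are used to describe the boundary flux of reflected Langevin processes in [6].
* Lemma 5 is the standard link between bounded harmonic functions and invariant events.
* The proofs of Theorems 1(a) and 2(a) are direct forms of two facts of Palm calculus [8]: invariance under the shift to the next point, and the inversion formula.
* The proof of Theorem 2(b) uses the killed kernel, as in [4].

## 2. Three lemmas

**Lemma 3 (crossings are transversal).** *Let $x\in\mathcal X$. Then $\mathbb P_x$-a.s. the path never meets $\Gamma^0$, the set $\{t\ge0:q_t\in\Sigma\}$ is locally finite and unbounded, and the successive crossings alternate between $\Gamma^+$ and $\Gamma^-$.*

*Proof.* First consider the free process, in which $b$ is replaced by $0$. Then $q_t$ is Gaussian with covariance $\frac13a^2t^3\,\mathrm{Id}$. Fix an integer $R\ge2$ and put
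$$
N_\varepsilon=\{q:|q|<R,\ \operatorname{dist}(q,\Sigma)<\varepsilon\},\qquad
J_\varepsilon=\frac1\varepsilon\int_{1/R}^R\mathbf 1_{N_\varepsilon}(q_t)\,dt .
$$
A compact part of $\Sigma$ is covered by finitely many bounded Lipschitz graphs, so the volume of $N_\varepsilon$ is at most a constant times $\varepsilon$. The density of $q_t$ is bounded uniformly in $t\ge1/R$. Hence $\mathbb E J_\varepsilon$ is bounded, and Fatou's lemma gives $\liminf_kJ_{1/k}<\infty$ a.s.

Suppose that $X_t\in\Gamma^0$ for some $t\in(1/R,R)$ with $|q_t|<R$. We have $q_{t+s}=q_t+sp_t+o(s)$ with $p_t$ tangent to $\Sigma$, so $\operatorname{dist}(q_{t+s},\Sigma)=o(|s|)$. Thus, for each $M$ and all small $\varepsilon$, we have $q_{t+s}\in N_\varepsilon$ whenever $|s|\le M\varepsilon$. This forces $J_\varepsilon\to\infty$, which has probability zero. Since $R$ is arbitrary, the free process a.s. avoids $\Gamma^0$.

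Now return to $X$. By Girsanov's theorem,
$$
\widetilde W_t=W_t+a^{-1}\int_0^tb(X_s)\mathbf 1_{\{|X_s|\le R\}}\,ds,\qquad 0\le t\le R,
$$
is a Brownian motion under a measure equivalent to $\mathbb P_x$. On the event $\{\sup_{t\le R}|X_t|\le R\}$, the process $X$ agrees on $[0,R]$ with the free process driven by $\widetilde W$. Letting the spatial cut-off tend to infinity with the time horizon fixed, and using (H1), we see that $X$ a.s. avoids $\Gamma^0$ on every bounded time interval.

At any time with $q_t\in\Sigma$, a local defining function $\psi$ therefore satisfies
$$
\tfrac{d}{dt}\psi(q_t)=|\nabla\psi(q_t)|\;p_t\cdot\mathsf n(q_t)\ne0 .
$$
So each such time is isolated, and the path leaves or enters $O$ according as $X_t\in\Gamma^+$ or $X_t\in\Gamma^-$. The set of these times is closed, hence locally finite, and exits alternate with entrances. The set is unbounded because, by (H2), the path spends infinite time in both $O$ and $\mathbb R^d\setminus\overline O$. ∎

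**Lemma 4 (flux formula).** *For every Borel $f:\Gamma\to[0,\infty]$ and every $T>0$,*
$$
\mathbb E_\mu\sum_{m:\,\tau_m\le T}f(Y_m)=T\,\nu(f). \tag{1}
$$

*Proof.* Let $L=p\cdot\nabla_q+b\cdot\nabla_p+\frac{a^2}2\Delta_p$, and let $\phi\in C_c^\infty(\mathbb R^{2d})$. Put $s=\pm1$ on $\Gamma^\pm$.

Under $\mathbb P_\mu$, a.s. neither $q_0$ nor $q_T$ lies in $\Sigma$. By Lemma 3, the set $\{t\in[0,T]:q_t\in O\}$ is a finite union of intervals. Each begins at $0$ or at an entrance time, and ends at $T$ or at an exit time. Entrance and exit times are stopping times, so we may add up Itô's formula for $\phi(X_t)$ over these intervals:
$$
\sum_{\tau_m\le T}(s\phi)(Y_m)+\Big[\mathbf 1_O(q_t)\phi(X_t)\Big]_{t=0}^{t=T}
=\int_0^T\mathbf 1_O(q_t)\big(L\phi(X_t)\,dt+a\nabla_p\phi(X_t)\cdot dW_t\big).
$$
The bracket and both integrands are bounded. The bracket has mean zero by stationarity, and the stochastic integral has mean zero. Hence the sum is integrable, and
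$$
\mathbb E_\mu\sum_{\tau_m\le T}(s\phi)(Y_m)=T\int_{O\times\mathbb R^d}\rho\,L\phi\,dq\,dp. \tag{2}
$$

Itô's formula on the whole of $[0,T]$ gives in the same way $\int\rho\,L\phi=0$ for every $\phi\in C_c^\infty$. This is the stationary equation
$$
-p\cdot\nabla_q\rho-\nabla_p\cdot(b\rho)+\tfrac{a^2}2\Delta_p\rho=0,
$$
which holds pointwise because its left side is continuous. It follows that
$$
\rho\,L\phi=\nabla_q\cdot(p\rho\phi)+\nabla_p\cdot\Big(b\rho\phi+\tfrac{a^2}2(\rho\nabla_p\phi-\phi\nabla_p\rho)\Big).
$$
The second term integrates to zero in $p$. Applying the divergence theorem in $q$ to the first term turns (2) into
$$
\mathbb E_\mu\sum_{\tau_m\le T}(s\phi)(Y_m)
=T\int_{\Sigma\times\mathbb R^d}\phi\,(p\cdot\mathsf n)\,\rho\,d\sigma\,dp
=T\,\nu(s\phi). \tag{3}
$$

Each side of (1) is the integral of $f$ against a Borel measure carried by $\Gamma$. The set $U=\mathbb R^{2d}\setminus(\Gamma^-\cup\Gamma^0)$ is open, and $U\cap\Gamma=\Gamma^+$. By (3), the two measures give the same finite integral to every nonnegative $\phi\in C_c^\infty(U)$. They are therefore locally finite on $U$ and equal there. Exchanging $\Gamma^+$ and $\Gamma^-$ shows that they also agree on $\Gamma^-$. ∎

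Let $\theta_t$ be the time shift on continuous paths. Call a Borel set $H$ of paths *invariant* if $\mathbf 1_H\circ\theta_t=\mathbf 1_H$, $\mathbb P_x$-a.s., for all $t\ge0$ and $x\in\mathcal X$.

**Lemma 5 (zero–one law).** *If $H$ is invariant, then either $\mathbb P_x(H)=0$ for all $x\in\mathcal X$, or $\mathbb P_x(H)=1$ for all $x\in\mathcal X$.*

*Proof.* Put $h(x)=\mathbb P_x(H)$ and $c=\mu(h)$. For $x\in\mathcal X$, the Markov property gives $h(x)=\mathbb E_xh(X_t)$. Average over $t\in[0,T]$ and let $T\to\infty$. By (H2) and bounded convergence, $h(x)=c$.

Since $X_t\in\mathcal X$ a.s., every event $D\in\sigma(X_u:u\le t)$ satisfies
$$
\mathbb P_x(D\cap H)=\mathbb E_x[\mathbf 1_D\,h(X_t)]=c\,\mathbb P_x(D).
$$
By the monotone class theorem, $\mathbb P_x(D\cap H)=c\,\mathbb P_x(D)$ for all Borel sets $D$ of paths. Taking $D=H$ gives $c=c^2$. ∎

## 3. Proof of Theorem 1

**(a)** Let $f:\Gamma\to[0,1]$ be Borel. By the strong Markov property at each $\tau_m$, and then by (1),
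$$
\mathbb E_\mu\sum_{\tau_m\le T}f(Y_{m+1})=\mathbb E_\mu\sum_{\tau_m\le T}Pf(Y_m)=T\,\nu(Pf).
$$
By telescoping, the first sum differs from $\sum_{\tau_m\le T}f(Y_m)$ by at most $1$. Hence
$$
\nu(Pf)\le\nu(f)+1/T\qquad\text{and}\qquad\nu(f)\le\nu(Pf)+1/T .
$$
Letting $T\to\infty$ gives $\nu P=\nu$. Since $P$ exchanges $\Gamma^+$ and $\Gamma^-$, this says that $\nu^\pm P=\nu^\mp$.

**(b)** Let $H_t$ be the event that $X$ visits $C$ at some time after $t$. By (1), $\mathbb P_\mu(H_0)>0$. By stationarity, $\mathbb P_\mu(H_t)=\mathbb P_\mu(H_0)$ for every $t$.

As $t\to\infty$, the events $H_t$ decrease to the event $H$ that $Y$ visits $C$ infinitely often. This event is invariant, and $\mathbb P_\mu(H)=\mathbb P_\mu(H_0)>0$. By Lemma 5, $\mathbb P_x(H)=1$ for every $x\in\mathcal X$.

**(c)** By (a), the three stated laws are invariant. By (b), each chain is Harris recurrent with respect to its stated law. Uniqueness is now standard, and here is the argument.

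Let $Q$ be the kernel of one of the chains and $\pi$ its stated law. Suppose $\pi'\ne\pi$ is another invariant law. Then $(\pi\wedge\pi')Q\le\pi\wedge\pi'$, and equality holds because both sides have the same mass. So
$$
\zeta=\pi-\pi\wedge\pi'\qquad\text{and}\qquad\zeta'=\pi'-\pi\wedge\pi'
$$
are invariant, nonzero and mutually singular. Choose $C$ with $\zeta(C)>0=\zeta'(C)$. Then $\pi(C)>0$, yet the chain started from the normalisation of $\zeta'$ a.s. never visits $C$. This contradicts (b). ∎

## 4. Proof of Theorem 2

### (a) Mean times between crossings

We show that, for every Borel $G:\mathbb R^{2d}\to[0,1]$,
$$
\int_\Gamma\nu(dy)\;\mathbb E_y\int_0^{\tau_1}G(X_t)\,dt=\mu(G). \tag{4}
$$
For $M\in(0,\infty]$ and $y\in\Gamma$, put $g_M(y)=\mathbb E_y\int_0^{\tau_1\wedge M}G(X_t)\,dt$. By (1) and the strong Markov property,
$$
T\,\nu(g_M)=\mathbb E_\mu\sum_{\tau_m\le T}\int_{\tau_m}^{\tau_{m+1}\wedge(\tau_m+M)}G(X_t)\,dt .
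$$

For finite $M$, the intervals of integration do not overlap and lie in $[0,T+M]$. So $T\nu(g_M)\le(T+M)\mu(G)$. Letting $T\to\infty$ and then $M\to\infty$ gives $\nu(g_\infty)\le\mu(G)$.

For $M=\infty$, the intervals cover $[\tau_0\wedge T,T)$. So $T\nu(g_\infty)\ge T\mu(G)-\mathbb E_\mu[\tau_0\wedge T]$. Since $\tau_0<\infty$ a.s., we have $\mathbb E_\mu[\tau_0\wedge T]/T\to0$. This proves (4).

During $(0,\tau_1)$, the position lies in $O$ if the process starts in $\Gamma^-$, and outside $O$ if it starts in $\Gamma^+$. Taking $G=\mathbf 1_{O\times\mathbb R^d}$ and $G=1-\mathbf 1_{O\times\mathbb R^d}$ in (4) gives the first two formulas. The third is their sum, by the strong Markov property and $\pi^-P=\pi^+$.

### (b) The discrete Hill relation

Write $\pi=\pi^-$ and $Q=P^2$. The argument uses only that $\pi$ is invariant and that sets of positive $\pi$-measure are visited infinitely often from every starting point. It therefore applies to any such chain whose state space is split into two sets $\mathcal A,\mathcal B$ of positive measure.

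Let $K$ be the restriction of $Q$ to transitions from $\mathcal A$ to $\mathcal A$. Define the unnormalised measures
$$
w=\pi|_{\mathcal A},\qquad
r_{\mathcal A}=\big(\pi|_{\mathcal B}\,Q\big)\big|_{\mathcal A},\qquad
r_{\mathcal B}=\big(\pi|_{\mathcal A}\,Q\big)\big|_{\mathcal B}.
$$
Invariance of $\pi$ gives $w=r_{\mathcal A}+wK$. Iterating, $w=\sum_{n<N}r_{\mathcal A}K^n+wK^N$. The last term has mass $\mathbb P_\pi(Y_0^-,\dots,Y_N^-\in\mathcal A)$, which tends to $0$ because $\mathcal B$ is visited a.s. Therefore
$$
w=\sum_{n\ge0}r_{\mathcal A}K^n. \tag{5}
$$

In particular the mass $\kappa$ of $r_{\mathcal A}$ is positive. Taking masses in $w=r_{\mathcal A}+wK$ gives
$$
\kappa=\mathbb P_\pi(Y_0^-\in\mathcal A,\ Y_1^-\in\mathcal B)=\pi(\mathcal A)\,\mathbb P_{\pi_{\mathcal A}}(Y_1^-\in\mathcal B).
$$
Put $\lambda=r_{\mathcal A}/\kappa$. Integrating $g\ge0$ against (5) gives
$$
\mathbb E_\lambda\sum_{n<\eta_0}g(Y_n^-)=\frac{w(g)}\kappa=\frac{\pi_{\mathcal A}(g)}{\mathbb P_{\pi_{\mathcal A}}(Y_1^-\in\mathcal B)}. \tag{6}
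$$
For integrable $g$, apply this to the positive and negative parts.

*Invariance of $\lambda$.* Take $g=Q(\cdot,C)$ in (6), with $C\subset\mathcal B$. This shows that the chain started from $r_{\mathcal A}/\kappa$ first enters $\mathcal B$ with law $r_{\mathcal B}/\kappa$. By symmetry, the chain started from $r_{\mathcal B}/\kappa$ first enters $\mathcal A$ with law $r_{\mathcal A}/\kappa$. By the strong Markov property, $(Y^-_{\alpha_k})$ is thus a Markov chain with invariant law $\lambda$.

*Recurrence.* Suppose $\lambda(C)>0$, where $C\subset\mathcal A$. For some $\delta>0$, the set $\{y\in\mathcal B:Q(y,C)\ge\delta\}$ has positive $\pi$-measure. Hence, from every starting point,
$$
\sum_n\mathbf 1_{\mathcal B}(Y_n^-)\,Q(Y_n^-,C)=\infty\quad\text{a.s.}
$$
Lévy's conditional Borel–Cantelli lemma [9] says that events $D_n\in\mathcal F_n$ a.s. occur infinitely often on the set where $\sum_n\mathbb P(D_{n+1}\mid\mathcal F_n)=\infty$. So a.s. there are infinitely many $n$ with $Y_n^-\in\mathcal B$ and $Y_{n+1}^-\in C$. Each such $n+1$ is one of the $\alpha_k$. This proves Harris recurrence. Uniqueness of $\lambda$ follows as in Theorem 1(c).

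### (c) Statistics of transitions

By linearity we may assume $0\le G\le1$. Put $g(y)=\mathbb E_y\int_0^{\tau_1^-}G(X_t)\,dt$ for $y\in\mathcal A$. By (a), $\pi_{\mathcal A}(g)<\infty$. The event $\{n<\eta_0\}$ is determined at time $\tau_n^-$, so the strong Markov property gives
$$
\mathbb E_\lambda[I_0]=\mathbb E_\lambda\sum_{n<\eta_0}g(Y_n^-).
$$
By (6), this is finite and equals the stated ratio.

Under $\mathbb P_\lambda$, the path shifted by $\tau^-_{\alpha_1}$ again has law $\mathbb P_\lambda$, by (b). So $(I_k)$ is a stationary integrable sequence. By Birkhoff's theorem [9], its averages converge $\mathbb P_\lambda$-a.s. and in $L^1$ to a random variable $\Lambda$ with mean $\mathbb E_\lambda[I_0]$.

Shifting a path by a fixed time $t$ changes $(I_k)$ only by deleting finitely many initial terms and possibly altering the first remaining one. Indeed, the first entrance into $\mathcal A$ at or after time $t$ has its index in some block $[\alpha_k,\eta_k)$, and the later blocks are unaffected.

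Hence, for each Borel $J\subset\mathbb R$, the event that the averages converge to a point of $J$ is invariant. By Lemma 5, its probability is $0$ or $1$ and does not depend on the starting point. So $\Lambda$ is $\mathbb P_\lambda$-a.s. constant, equal to $\mathbb E_\lambda[I_0]$. Taking $J=\{\mathbb E_\lambda[I_0]\}$ gives the convergence under every $\mathbb P_x$ with $x\in\mathcal X$. ∎
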